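\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\RG}{\mathrm R\Gamma}
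\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\aut}{\underline{aut}}
\DeclareMathOperator{\uend}{\underline{end}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Hidden symmetries]{Manin's hidden symmetries of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manin proposed that the universal Hopf algebra $\aut(B)$ coacting on the homogeneous coordinate ring $B$ of a projective variety should detect ``hidden symmetries'' of the variety. We show that every abelian variety has them. Let $B$ be the ring of theta functions of a polarized abelian variety, and assume $B$ is Koszul, as it is for the fourth and all higher powers of an ample line bundle. The graded automorphism group of $B$ is finite modulo scalars. We prove that $\aut(B)$ is nevertheless a finitely presented algebra of exponential growth, and that each homogeneous component of $B$ is a simple comodule over it. We also show that the monoidal category of comodules, together with the algebra $B$ in it, depends only on the dimension of the abelian variety, and that no other smooth projective variety gives the same pair.
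\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}

The base field is $\CC$. Modules are left modules and comodules are right comodules. A connected graded algebra $A$ is \textsf{Koszul} if $\Tor^A_i(\CC,\CC)$ is concentrated in degree $i$ for every $i$.

A \textsf{polarized variety} is a smooth connected projective variety of positive dimension together with an ample line bundle. The symbols $(X,\cL)$ and $(Y,\cN)$ always denote polarized varieties, and
\[
B\;:=\;\bigoplus_{m\ge0}H^0(X,\cL^m),\qquad C\;:=\;\bigoplus_{m\ge0}H^0(Y,\cN^m)
\]
are their section rings. We write $\Lambda_X$ for the graded algebra $\bigoplus_i H^i(X,\cO_X)$. If $X$ is an abelian variety, then $\omega_X\cong\cO_X$, the algebra $\Lambda_X$ is the exterior algebra on $H^1(X,\cO_X)$, and $H^i(X,\cL^m)=0$ for $i,m\ge1$ \cite{Mum70}.

A matrix $u$ over a ring, not necessarily square, is \textsf{invertible} if it has a two-sided inverse. In that case $u^\sharp$ denotes the transpose of $u^{-1}$. Over a noncommutative ring $u^\sharp$ need not be invertible.

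\subsection{The Hopf algebras $\aut(B)$}

In 1988, Manin attached to a quadratic algebra $A$ a bialgebra $\uend(A)$ and a Hopf algebra $\aut(A)$, each universal among those that coact on $A$ and preserve its grading \cite{Man18}. The largest commutative quotient of $\aut(A)$ is the coordinate ring of the group of graded automorphisms of $A$. But $\aut(A)$ can be noncommutative even when $A$ is commutative, and in \cite[\S13.8]{Man18} Manin raised the possibility of ``hidden symmetry'' in algebraic geometry. For a given projective variety, the problem is to decide whether $\aut(B)$ contains anything beyond the classical group and, if it does, to describe it.

The bialgebra is well understood: Kriegk and Van den Bergh determined the comodules over $\uend(A)$ for Koszul $A$ \cite{KV15}. The Hopf algebra is obtained from it by inverting an infinite sequence of matrices $u,u^\sharp,u^{\sharp\sharp},\ldots$, and there is no formal reason for anything noncommutative to survive this.

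In \cite{RV17}, Raedschelders and Van den Bergh solved the problem for projective space. More generally, they described the comodules over $\aut(A)$ when $A$ is Koszul and Artin--Schelter regular, and showed that the monoidal category they form depends only on the global dimension of $A$. Huang, Nguyen, Ure, Vashaw, Veerapen, and Wang \cite{HNU24} call graded algebras $A$ and $A'$ \textsf{quantum-symmetrically equivalent} if there is a monoidal equivalence from the $\aut(A)$-comodules to the $\aut(A')$-comodules that sends the graded comodule algebra $A$ to $A'$. They posed the problem of finding the equivalence class of a given algebra, and solved it for the algebras in \cite{RV17}.

Several other results point in the opposite direction. Etingof and Walton proved that a semisimple Hopf algebra coacting inner faithfully on a commutative domain is commutative \cite{EW14}. Goswami and Joardar \cite{GJ18}, and then Goswami \cite{Gos20}, proved analogous statements for compact quantum groups acting on compact connected manifolds. It is observed in \cite[Rmk.~1.2]{GJ18} that hidden symmetries of smooth connected varieties should therefore be sought among Hopf algebras of non-compact type.

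\subsection{The case of an abelian variety}

Suppose $X$ is an abelian variety, so that $B$ is a ring of theta functions. By a theorem of Kempf \cite{Kem89}, $B$ is Koszul if $\cL$ is the $r^{\rm th}$ power of an ample line bundle and $r\ge4$. The classical symmetry of $B$ is small. Its graded automorphism group contains the theta group of $\cL$ with finite index, and is finite modulo scalars. The irreducible representations of that group have bounded dimension.

\begin{theorem}\label{thm.main}
Let $X$ be an abelian variety of dimension $g$, and assume $B$ is Koszul. Let $n=\dim B_1$.
\begin{enumerate}
\item $\aut(B)$ has a presentation with $2n^2$ generators and finitely many relations of degree two. The square of its antipode is an inner automorphism.
\item $\aut(B)$ has exponential growth. In particular, it is not commutative and satisfies no polynomial identity.
\item Every $B_m$ is a simple $\aut(B)$-comodule.
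\item The section ring $C$ of a polarized variety $(Y,\cN)$ is quantum-symmetrically equivalent to $B$ if and only if $Y$ is isomorphic to an abelian variety of dimension $g$ and $C$ is Koszul.
\end{enumerate}
\end{theorem}

Part (4) says that the hidden symmetries of all these $g$-dimensional abelian varieties are governed by one monoidal category. The moduli of $X$ and the type of $\cL$ only select a fibre functor on it. Concretely, the quadratic relations among the theta functions on $X$ can be turned into those on $Y$ by an invertible linear substitution whose coefficients lie in a non-zero noncommutative ring.

The ring $B$ has infinite global dimension, and it is not Cohen--Macaulay when $g\ge2$, so the finite self-dual Koszul complex on which \cite{RV17} rests is not available. Our method is to construct modules over $\aut(B)$ out of vector bundles. It does not produce a list of all the simple comodules, and we do not know whether the Koszul hypothesis can be dropped in (2) and (3).

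\subsection{The contents of this paper}

In \S\ref{sec.defn} we define algebras $\aut(B,C)$ such that $\aut(B,B)=\aut(B)$. For abelian varieties, Serre duality shows that only the first of the infinitely many inversions is needed. This proves part (1) of Theorem~\ref{thm.main} (Corollary~\ref{cor.presentation}). It also identifies the $\aut(B,C)$-modules with the graded $B\otimes C$-modules that are free, on generators of degree zero, over both $B$ and $C$.

In \S\ref{sec.bundles}, which is the heart of the paper, we construct such modules. We map $X$ and $Y$ finitely onto $\PP^g$ and consider vector bundles on $\PP^g$ on which both structure sheaves act. We cover such a bundle by one that is free over $X$, restore the action of $\cO_Y$, and repeat with $X$ and $Y$ exchanged. The point is to find a class of bundles for which this can go on forever. The inverse limit is then free on both sides.

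Parts (2) and (3) are proved in \S\ref{sec.size}, and part (4) in \S\ref{sec.class}. Appendix~\ref{sec.appx} records the facts we need about regularity over a Koszul algebra.

\section{Definition and basic properties of $\aut(B,C)$}\label{sec.defn}

\subsection{The definition of $\aut(B,C)$}

Fix bases $\{b_i\}$ for $B_m$ and $\{c_j\}$ for $C_m$, for every $m$. If $D$ is an algebra, a degree-preserving linear map $\rho:C\to B\otimes D$ is given by matrices $u_m=(u_{ij})$ over $D$, where $\rho(c_j)=\sum_i b_i\otimes u_{ij}$. We regard $u_m$ as a map of right $D$-modules $C_m\otimes D\to B_m\otimes D$. The map $\rho$ is an algebra homomorphism if and only if $\rho(1)=1$ and
\begin{equation}\label{eq.mult}
\mu_B\,(u_a\otimes u_b)\;=\;u_{a+b}\,\mu_C
\end{equation}
for all $a$ and $b$. Here $\mu_B$ and $\mu_C$ are the multiplication maps, and $u_a\otimes u_b$ has entries $(u_a)_{ij}(u_b)_{kl}$. If $u_a$ and $u_b$ are invertible, so is $u_a\otimes u_b$, and its inverse has entries $(u_b^{-1})_{kl}(u_a^{-1})_{ij}$.

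\begin{definition}
$\aut(B,C)$ is the algebra generated by the entries of matrices $u_m^{(r)}$, $m,r\ge0$, of size $\dim B_m\times\dim C_m$, subject to the following relations: the matrices $u_m:=u_m^{(0)}$ define an algebra homomorphism $\rho:C\to B\otimes\aut(B,C)$, and the transpose of $u_m^{(r+1)}$ is the inverse of $u_m^{(r)}$.
\end{definition}

A cogroupoid is a Hopf algebra with several objects; see \cite[\S2.1]{Bic14}.

\begin{lemma}\label{lem.cogroupoid}
The algebras $\aut(B,C)$ form a cogroupoid, and $\aut(B,B)=\aut(B)$.
\end{lemma}

\begin{proof}
Let $A$ be a third section ring. For each of the matrices $v=u_m^{(r)}$, put
\[
\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}\in\aut(B,A)\otimes\aut(A,C),\qquad S(v_{ij})=(v^{-1})_{ij}\in\aut(C,B),
\]
and, when $B=C$, put $\varepsilon(v_{ij})=\delta_{ij}$. The map $\Delta$ respects the relations because homomorphisms can be composed, and because $(vv')^\sharp=v^\sharp v'^\sharp$ when the entries of $v$ commute with those of $v'$. Multiplying \eqref{eq.mult} in $\aut(C,B)$ by the two inverses gives $\mu_B(u_a\otimes u_b)^{-1}=u_{a+b}^{-1}\mu_C$, so the anti-multiplicative extension of $S$ respects \eqref{eq.mult}. It sends the relations between $u_m^{(r)}$ and $u_m^{(r+1)}$ to those between $u_m^{(r+1)}$ and $u_m^{(r+2)}$. The cogroupoid axioms hold on the generators, hence everywhere.

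If $v$ is the matrix of a finite-dimensional comodule over a Hopf algebra, then $v$ is invertible and $v^\sharp$ is the matrix of the dual comodule. Thus $\aut(B,B)$ has the universal property of $\aut(B)$.
\end{proof}

\subsection{Bifree modules}

\begin{definition}
A graded $B\otimes C$-module $M$, with $W:=M_0$, is \textsf{bifree} if the multiplication maps $B\otimes W\to M$ and $C\otimes W\to M$ are both bijective. The dimension of $W$ may be infinite.
\end{definition}

An action of $C$ on $B\otimes W$ that respects degrees and commutes with $B$ is the same thing as a graded algebra homomorphism $C\to B\otimes\End(W)$. The correspondence is
\begin{equation}\label{eq.action}
c_j\cdot w\;=\;\sum_i b_i\cdot (u_{ij}w),\qquad w\in W,
\end{equation}
and the module is bifree exactly when every $u_m$ is invertible. In particular, $B\otimes W$ is bifree whenever $W$ is an $\aut(B,C)$-module. For bialgebras, this way of turning modules into bimodules is due to Tambara \cite{Tam90}.

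The next result says that a bifree module stays bifree when higher cohomology is included. Let
\[
\mathbf B\;:=\;\bigoplus_{i\ge0,\ m\in\ZZ}H^i(X,\cL^m),\qquad
\mathbf C\;:=\;\bigoplus_{i\ge0,\ m\in\ZZ}H^i(Y,\cN^m).
\]

\begin{lemma}\label{lem.derived}
Let $M$ be bifree. There is a bigraded vector space $\mathbf M\supseteq M$, functorial in $M$, with actions of $\mathbf B$ and $\mathbf C$ that extend those of $B$ and $C$ and commute up to the usual cohomological sign, such that $\mathbf B\otimes W\to\mathbf M$ and $\mathbf C\otimes W\to\mathbf M$ are bijective.
\end{lemma}

\begin{proof}
View $M$ as a quasi-coherent sheaf on $\Spec(B\otimes C)$. Let $U_B$ and $U_C$ be the complements of the zero loci of the ideals generated by $B_+$ and $C_+$. The projection from $U_B$ to the punctured cone $X^\circ=\Spec B-\{0\}$ is affine, and $H^*(X^\circ,\cO)=\mathbf B$. Hence the cup product $\mathbf B\otimes W\to H^*(U_B,M)$ is bijective. The same holds for $\mathbf C$ and $U_C$.

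The local cohomology $H^i_{B_+}(M)=H^i_{B_+}(B)\otimes W$ vanishes in large degrees, so each of its elements is killed by a power of $C_+$. Therefore the map
\[
\RG_{B_++C_+}(M)\;=\;\RG_{C_+}\RG_{B_+}(M)\;\longrightarrow\;\RG_{B_+}(M)
\]
is an isomorphism. Equivalently, restriction $H^*(U_B\cup U_C,M)\to H^*(U_B,M)$ is bijective. So is restriction to $U_C$. By the Mayer--Vietoris sequence, $H^*(U_B,M)$ and $H^*(U_C,M)$ both restrict isomorphically to
\[
\mathbf M\;:=\;H^*(U_B\cap U_C,M).
\]
Finally, $\mathbf B$ and $\mathbf C$ act on $\mathbf M$ through the graded-commutative algebra $H^*(U_B\cap U_C,\cO)$.
\end{proof}

\subsection{A finite presentation when $X$ and $Y$ are abelian varieties}

In this subsection $X$ and $Y$ are abelian varieties of the same dimension $g$. The unit $d$ in the next result plays the role that the homological codeterminant plays for regular algebras in \cite{CWZ14}.

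\begin{proposition}\label{prop.serre}
Let $\rho:C\to B\otimes D$ be a graded algebra homomorphism all of whose matrices $u_m$ are invertible. Then every $u_m^\sharp$ is invertible, and there is a unit $d\in D$ such that
\[
u_m^{\sharp\sharp}\;=\;d^{-1}u_m\,d\qquad\text{for all }m.
\]
Consequently, $\rho$ is induced by a unique homomorphism $\aut(B,C)\to D$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.derived} to $M=B\otimes W$ with $W=D$. Choose basis vectors $\beta$ for $H^g(X,\cO_X)$ and $\gamma$ for $H^g(Y,\cO_Y)$. Fix $m$ and write $u=u_m$. By Serre duality there are bases $\{\beta_k\}$ for $H^g(X,\cL^{-m})$ and $\{\gamma_l\}$ for $H^g(Y,\cN^{-m})$ with $b_i\beta_k=\delta_{ik}\beta$ and $c_j\gamma_l=\delta_{jl}\gamma$. By the lemma, there is an invertible operator $d$ on $W$, and an invertible matrix $v$ of operators on $W$, such that
\[
\gamma\cdot w\;=\;\beta\cdot(dw),\qquad \gamma_l\cdot w\;=\;\sum_k\beta_k\cdot(v_{kl}w)
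\]
in $\mathbf M$. By functoriality, $d^{\pm1}$ and the entries of $v^{\pm1}$ commute with right multiplication by $D$. They are therefore left multiplications by elements of $D$.

We compute $c_j\gamma_l\cdot w$ in two ways. It equals $\delta_{jl}\,\beta\cdot(dw)$. By \eqref{eq.action}, it also equals
\[
\sum_k\beta_k c_j\cdot(v_{kl}w)\;=\;\sum_{i,k}\beta_kb_i\cdot(u_{ij}v_{kl}w)\;=\;\beta\cdot\Big(\sum_i u_{ij}v_{il}w\Big).
\]
Thus $u^{t}v=dI$. Exchanging $X$ and $Y$ replaces $u$, $v$, and $d$ by their inverses, so $u^\sharp v^{-1}=d^{-1}I$. Hence $u^\sharp=d^{-1}v$ is invertible, and its inverse is $v^{-1}d=d^{-1}u^td$. This gives the formula for $u^{\sharp\sharp}$. Conjugation by $d$ is an automorphism of $D$, so it preserves invertibility and commutes with $\sharp$. All the iterates of $\sharp$ are therefore defined on $u$.
\end{proof}

\begin{corollary}\label{cor.modules}
The functor $W\mapsto B\otimes W$ is an equivalence from the category of $\aut(B,C)$-modules to the category of bifree modules.
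\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop.serre} with $D=\End(W)$.
\end{proof}

\begin{corollary}\label{cor.presentation}
Assume $B$ and $C$ are quadratic, with spaces of relations $R_B\subseteq B_1^{\otimes2}$ and $R_C\subseteq C_1^{\otimes2}$. Then $\aut(B,C)$ is the algebra $D$ generated by the entries of two mutually inverse matrices $u$ and $u^{-1}$, where $u$ has size $\dim B_1\times\dim C_1$, subject to
\begin{equation}\label{eq.relns}
(u\otimes u)(R_C)\;\subseteq\;R_B\otimes D,\qquad (u\otimes u)^{-1}(R_B)\;\subseteq\;R_C\otimes D.
\end{equation}
The square of the antipode of $\aut(B)$ is inner.
\end{corollary}

\begin{proof}
The relations \eqref{eq.relns} say that $u\otimes u$ maps $R_C\otimes D$ onto $R_B\otimes D$. They hold in $\aut(B,C)$ because $u_1$ and $u_2$ are invertible. Conversely, they imply that the bijection $u^{\otimes m}$ maps $C_1^{\otimes a}\otimes R_C\otimes C_1^{\otimes b}\otimes D$ onto $B_1^{\otimes a}\otimes R_B\otimes B_1^{\otimes b}\otimes D$ whenever $a+b+2=m$. It therefore induces a bijection $u_m:C_m\otimes D\to B_m\otimes D$, and these maps satisfy \eqref{eq.mult}. By Proposition~\ref{prop.serre}, $D$ and $\aut(B,C)$ have the same universal property.

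In $\aut(B)$ we have $S^2(u)=u^{\sharp\sharp}=d^{-1}ud$, and an endomorphism of $\aut(B)$ is determined by its effect on $u$.
\end{proof}

\section{The construction of bifree modules}\label{sec.bundles}

In this section $X$ and $Y$ are abelian varieties of dimension $g$, and $B$ and $C$ are Koszul. The exterior algebras $\Lambda_X$ and $\Lambda_Y$ are Koszul too. The regularity of a module or complex over a Koszul algebra is defined in Appendix~\ref{sec.appx}.

\subsection{Bundles on $\PP^g$ with an action of $\cO_X$}\label{ssec.conv}

Let $P=\PP^g$, $\cO=\cO_P$, and $\omega=\cO(-g-1)$. Tensor products of sheaves, and $\cHom$, are taken over $\cO$.

Any $g+1$ sections of $\cL$ without a common zero define a finite flat morphism $\varphi:X\to P$ with $\varphi^*\cO(1)=\cL$. Fix such a morphism, and a similar one $\psi:Y\to P$. Let
\[
\cA_X\;:=\;\varphi_*\cO_X,\qquad \cA_Y\;:=\;\psi_*\cO_Y.
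\]
An \textsf{$X$-bundle} is an $\cA_X$-module that is locally free of finite rank over $\cO$. We also regard it as a coherent sheaf on $X$. For such an $\cF$,
\[
\Gamma_*(\cF)\;:=\;\bigoplus_{m\ge0}H^0(\cF(m))\qquad\text{and}\qquad H^*(\cF)\;:=\;\bigoplus_{i\ge0}H^i(\cF)
\]
are finitely generated graded modules over $B$ and $\Lambda_X$, respectively. We put
\[
\ell_X(\cF)\;:=\;\max\big\{\reg_B\Gamma_*(\cF),\ \reg_{\Lambda_X}H^*(\cF)\big\}.
\]

\begin{definition}
A vector bundle $\cE$ on $P$ is \textsf{admissible} if $H^i(\cE(m))=0$ for all $i,m\ge1$. An $X$-bundle $\cF$ is \textsf{good over $X$} if it is admissible and $\ell_X(\cF)\le0$. A \textsf{bibundle} is a vector bundle on $P$ with commuting $\cO$-linear actions of $\cA_X$ and $\cA_Y$. It is \textsf{good} if it is good over both $X$ and $Y$.
\end{definition}

For example, $\cA_X$ is good over $X$, because $\Gamma_*(\cA_X)=B$ and $H^*(\cA_X)=\Lambda_X$.

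\subsubsection{The bundle $\cJ$}\label{sssec.J}
Since $\omega_Y$ is trivial, duality for $\psi$ gives an isomorphism of $\cA_Y$-modules
\begin{equation}\label{eq.duality}
\cHom(\cA_Y,\omega)\;\cong\;\cA_Y.
\end{equation}
The trace shows that $\cO$ is a direct summand of $\cA_Y$. Let $\cJ:=\cHom(\cA_Y/\cO,\omega)$. Then $\cA_Y\cong\omega\oplus\cJ$ as $\cO$-modules. Hence $\cJ$ is admissible, and $H^g(\cJ)=0$ because $H^g(\cA_Y)$ and $H^g(\omega)$ both have dimension one.

By the Krull--Schmidt theorem, $\cO$ is a direct summand of $\cJ$. Since $\cN$ is very ample, the rank of $\cA_Y$ is $g!\dim C_1\ge3$. Therefore $\cJ$ is a direct sum of two non-zero bundles.

\subsection{The product $\cE*\cF$}

For vector bundles $\cE$ and $\cF$ on $P$, define
\[
\cE*\cF\;:=\;\cE\otimes\cF\otimes\omega^{-1}.
\]
By \eqref{eq.duality}, there are natural isomorphisms
\begin{equation}\label{eq.homs}
\cHom(\cA_Y,\cF)\;\cong\;\cF*\cA_Y,\qquad \cHom(\cA_Y/\cO,\cF)\;\cong\;\cJ*\cF,
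\end{equation}
the first of which is $\cA_Y$-linear.

\begin{lemma}\label{lem.product}
Let $\cE$ be an admissible vector bundle on $P$ and $\cF$ an admissible $X$-bundle.
\begin{enumerate}
\item $\cE*\cF$ is admissible.
\item There are maps
\[
H^i(\cE*\cF)\;\longrightarrow\;\bigoplus_{a+b=i+g}H^b(\cF)\otimes H^a(\cE),
\]
natural in $\cE$ and $\cF$ and compatible with the action of $\Lambda_X$, that are bijective for $i>0$ and surjective for $i=0$.
\item Suppose either that $\ell_X(\cF)\le0$, or that $\ell_X(\cF)\le1$ and $H^g(\cE)=0$. Then $\cE*\cF$ is good over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twist Beilinson's resolution of the diagonal $\Delta\subseteq P\times P$ \cite{Bei78} by $\cO(1)\boxtimes\cO(g)$. The result is an exact sequence
\[
0\to\cT_g\to\cdots\to\cT_0\to\Delta_*\omega^{-1}\to0,\qquad \cT_i=\Omega_P^i(i+1)\boxtimes\cO(g-i).
\]
Since $\cT_g$ is trivial, this defines a morphism $\Delta_*\omega^{-1}\to\cO_{P\times P}[g]$. Tensor it with $\cO\boxtimes\cE$ and take the derived direct image to the first factor. As $\cE$ is admissible, we obtain a triangle
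\[
\cC\longrightarrow\cE\otimes\omega^{-1}\longrightarrow\cO\otimes\RG(\cE)[g]
\]
in which $\cC$ is a complex with $\Omega_P^i(i+1)\otimes H^0(\cE(g-i))$ in degree $-i$, for $0\le i<g$. The Koszul complex
\[
0\to\Omega_P^i(i+1)\to\cO(1)^{\oplus\binom{g+1}{i}}\to\cO(2)^{\oplus\binom{g+1}{i-1}}\to\cdots\to\cO(i+1)\to0
\]
shows that $\Omega_P^i(i+1)[i]$, and hence $\cC$, is an iterated extension of objects $\cO(k)[j]$ with $k\ge1$ and $j\ge0$. Tensoring with $\cF$ gives a triangle
\begin{equation}\label{eq.triangle}
\cC\otimes\cF\;\longrightarrow\;\cE*\cF\;\longrightarrow\;\bigoplus_{s=0}^{g}\cF[s]\otimes H^{g-s}(\cE)
\end{equation}
in the derived category of $X$. Its first term is an iterated extension of objects $\cF(k)[j]$ with $k\ge1$ and $j\ge0$.

Since $\cF$ is admissible, $(\cC\otimes\cF)(m)$ has no hypercohomology in positive degrees when $m\ge0$. The same is true of the $m^{\rm th}$ twist of the third term when $m\ge1$. This proves (1) and (2). The maps in (2) are natural because they come from tensoring the fixed morphism $\Delta_*\omega^{-1}\to\cO_{P\times P}[g]$ with $\cF\boxtimes\cE$.

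(3) Under either hypothesis, $\ell_X(\cF)\le1$, and $s\ge\ell_X(\cF)$ for every non-zero summand in the third term of \eqref{eq.triangle}.

By (2), $H^*(\cE*\cF)$ maps onto $\bigoplus_s H^*(\cF)_{\ge s}(s)\otimes H^{g-s}(\cE)$, and the kernel is concentrated in degree zero. By Lemma~\ref{lem.reg}, $\reg_{\Lambda_X}H^*(\cE*\cF)\le0$.

Now apply the functor $\bigoplus_{m\ge0}\RG(X,-\otimes\cL^m)$ to \eqref{eq.triangle}. This gives a triangle $T'\to T\to T''$ of complexes of graded $B$-modules. The complex $T'$ is an iterated extension of objects $\Gamma_*(\cF)_{\ge k}(k)[j]$ with $k\ge1$ and $j\ge0$. So it has no cohomology in positive degrees, and $\reg T'\le0$. It follows that there is a triangle
\[
T'\longrightarrow\tau_{\le0}T\longrightarrow\tau_{\le0}T'',
\]
and $\tau_{\le0}T=\Gamma_*(\cE*\cF)$. The contribution of $\cF[s]$ to $\tau_{\le0}T''$ is an iterated extension of $\Gamma_*(\cF)[s]$ and the objects $H^b(\cF)[s-b]$ with $1\le b\le s$. Here each $H^b(\cF)$ is a $B$-module concentrated in degree zero, because $\cF$ is admissible. All of these have regularity at most $0$. Hence $\reg_B\Gamma_*(\cE*\cF)\le0$.
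\end{proof}

\begin{corollary}\label{cor.start}
The bibundle $\cHom(\cA_Y,\cA_X)\cong\cA_X*\cA_Y$ is good.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem.product}(3) over $X$, and then over $Y$.
\end{proof}

\subsection{The bibundle $\cG^+$}\label{ssec.step}

Let $\cG$ be a good bibundle. Put $\cF:=\cA_X\otimes_\CC H^0(\cG)$, let $e:\cF\to\cG$ be the evaluation map, and let $\cK$ be its kernel. The algebra $\cA_Y$ does not act on $\cF$. We repair this by passing to
\[
\cG^+\;:=\;\big\{h\in\cHom(\cA_Y,\cF)\;\big|\;e\circ h\text{ is $\cA_Y$-linear}\big\}.
\]
This subsheaf is stable under the action of $\cA_X$ on the target and that of $\cA_Y$ on the source. Define
\[
f:\cG^+\longrightarrow\cF,\qquad f(h):=h(1).
\]
Then $f$ is $\cA_X$-linear, and $ef:\cG^+\to\cG$ is linear over both $\cA_X$ and $\cA_Y$. We say that $\cG^+$ is obtained from $\cG$ by a \textsf{step over $X$}. Steps over $Y$ are defined symmetrically.

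\begin{proposition}\label{prop.step}\leavevmode
\begin{enumerate}
\item The map $ef:H^0(\cG^+)\to H^0(\cG)$ is surjective.
\item $\cG^+\cong\cF\oplus(\cJ*\cK)$ as $\cA_X$-modules.
\item $\cG^+$ is a good bibundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cG$ is good over $X$, the modules $\Gamma_*(\cG)$ and $H^*(\cG)$ are generated in degree zero over $B$ and $\Lambda_X$. Thus $e$ is surjective, $\cK$ is an $X$-bundle, and the sequences
\begin{gather*}
0\to\Gamma_*(\cK)\to\Gamma_*(\cF)\to\Gamma_*(\cG)\to0,\\
0\to H^*(\cK)\to H^*(\cF)\to H^*(\cG)\to0
\end{gather*}
are exact. The first of these, and the admissibility of $\cF$ and $\cG$, show that $\cK$ is admissible. By Lemma~\ref{lem.reg}(3), $\ell_X(\cK)\le1$.

(1) Consider the exact sequence
\begin{equation}\label{eq.big}
0\to\cHom(\cA_Y,\cK)\to\cHom(\cA_Y,\cF)\to\cHom(\cA_Y,\cG)\to0.
\end{equation}
The $\cA_Y$-linear maps form a copy of $\cG$ inside the last term, and $\cG^+$ is its preimage. By \eqref{eq.homs}, we get an exact sequence of bibundles
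\begin{equation}\label{eq.Yside}
0\longrightarrow\cK*\cA_Y\longrightarrow\cG^+\stackrel{ef}{\longrightarrow}\cG\longrightarrow0.
\end{equation}
The map $H^*(\cK)\to H^*(\cF)$ is injective. By Lemma~\ref{lem.product}(2), so is the map $H^1(\cK*\cA_Y)\to H^1(\cF*\cA_Y)$. The first connecting homomorphism of \eqref{eq.big} is therefore zero. That of \eqref{eq.Yside} factors through it, so is zero too.

(2) Since $H^0(e)$ is bijective, (1) says that $H^0(f)$ is surjective. As $\cF$ is free over $\cA_X$, the map $f$ has an $\cA_X$-linear section. If $h\in\cG^+$ and $h(1)=0$, then $e\circ h=0$. So the kernel of $f$ is $\cHom(\cA_Y/\cO,\cK)\cong\cJ*\cK$.

(3) We have $\ell_X(\cK)\le1$ and $H^g(\cJ)=0$, so $\cJ*\cK$ is good over $X$ by Lemma~\ref{lem.product}(3). By (2), $\cG^+$ is good over $X$.

The same lemma, applied over $Y$ to the admissible bundle $\cK$ and the $Y$-bundle $\cA_Y$, shows that $\cK*\cA_Y$ is good over $Y$. The modules $\Gamma_*(\cG)$ and $H^*(\cG)$ are generated in degree zero over $C$ and $\Lambda_Y$. By (1), the sequence \eqref{eq.Yside} therefore remains exact when $\Gamma_*$ or $H^*$ is applied to it. By Lemma~\ref{lem.reg}(1), $\ell_Y(\cG^+)\le0$.
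\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thm.cover}
For every good bibundle $\cG$ there is a bifree module $M$ and a surjective homomorphism of graded $B\otimes C$-modules $M\to\Gamma_*(\cG)$.
\end{theorem}

\begin{proof}
Let $\cG_0=\cG$. Obtain $\cG_{i+1}$ from $\cG_i$ by a step over $X$ when $i$ is even, and by a step over $Y$ when $i$ is odd. This is possible by Proposition~\ref{prop.step}(3). Put $W_i:=H^0(\cG_i)$ and
\[
M\;:=\;\bigoplus_{m\ge0}\ \varprojlim_i H^0(\cG_i(m)),\qquad W\;:=\;M_0\;=\;\varprojlim_i W_i.
\]
The transition maps are maps of bibundles, so $M$ is a graded $B\otimes C$-module.

The multiplication maps $e_i:B\otimes W_i\to\Gamma_*(\cG_i)$ form a morphism of inverse systems. For even $i$ we also have the $B$-linear map $f_i:\Gamma_*(\cG_{i+1})\to B\otimes W_i$ from \S\ref{ssec.step}. The composite $e_if_i$ is the transition map $\Gamma_*(\cG_{i+1})\to\Gamma_*(\cG_i)$. The composite $f_ie_{i+1}$ is the transition map $B\otimes W_{i+1}\to B\otimes W_i$, since both are $B$-linear and they agree in degree zero. Hence the maps $e_i$ induce an isomorphism of inverse limits in each degree. Because $B_m$ is finite-dimensional, $\varprojlim(B_m\otimes W_i)=B_m\otimes W$. Thus $B\otimes W\to M$ is bijective. Using the odd indices, so is $C\otimes W\to M$.

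By Proposition~\ref{prop.step}(1), $W\to W_0$ is surjective, and $W_0$ generates $\Gamma_*(\cG)$.
\end{proof}

\begin{corollary}\label{cor.nonzero}
$\aut(B,C)\ne0$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor.start} and Theorem~\ref{thm.cover} there is a non-zero bifree module. Now use Corollary~\ref{cor.modules}.
\end{proof}

\subsubsection{Remark}
If $\dim B_1\ne\dim C_1$, every non-zero $\aut(B,C)$-module $W$ is infinite-dimensional, because $B_1\otimes W\cong C_1\otimes W$. So the passage to a limit cannot be avoided in general.

\section{The size of $\aut(B)$}\label{sec.size}

We keep the hypotheses of \S\ref{sec.bundles} and take $(Y,\cN)=(X,\cL)$. We continue to write $C$ and $\cA_Y$ for the second copies, since the morphisms $\varphi$ and $\psi$ need not be equal.

\subsection{$\aut(B)$ has exponential growth}

The idea is that $j$ steps over $X$ only involve words of length $j$ in a fixed finite subset of $\aut(B)$, whereas the bundles they produce grow exponentially.

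\begin{theorem}\label{thm.growth}
There is a finite-dimensional subspace $E\subseteq\aut(B)$ and a constant $\kappa>0$ such that $\dim E^j\ge\kappa\,2^j$ for all $j\ge1$.
\end{theorem}

\begin{proof}
Let $R=\bigoplus_m H^0(P,\cO(m))$. Choose $m_0$ so that $C$ is generated as an $R$-module in degrees at most $m_0$. Let $E$ be the span of the entries of $u_0,\ldots,u_{m_0}$.

Let $\cG_0=\cHom(\cA_Y,\cA_X)$ and obtain $\cG_1,\cG_2,\ldots$ by steps that are \emph{all} over $X$. Write $\cF_i$, $\cK_i$, and $f_i:\cG_{i+1}\to\cF_i$ for the objects attached to $\cG_i$ in \S\ref{ssec.step}, and let $W_i=H^0(\cG_i)$. We will prove that
\begin{equation}\label{eq.bounds}
2^j\;\le\;\dim W_j\;\le\;\dim E^j\cdot\dim W_0.
\end{equation}

Let $\cF'$ be a non-zero admissible $X$-bundle such that $\cJ*\cF'$ is good over $X$. By \S\ref{sssec.J}, $\cJ*\cF'$ is a direct sum of two non-zero $X$-bundles. By Lemma~\ref{lem.product}(2),
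\[
H^g(\cJ*\cF')\;\cong\;H^g(\cF')\otimes H^g(\cJ)\;=\;0,
\]
so neither summand is free over $\cA_X$. The evaluation map of each summand is surjective, and therefore has a non-zero kernel. Now
\[
\cG_0\;\cong\;\cA_X\oplus(\cJ*\cA_X)\qquad\text{and}\qquad\cG_{i+1}\;\cong\;\cF_i\oplus(\cJ*\cK_i).
\]
Taking $\cF'=\cA_X$ shows that $\cK_0\ne0$. Taking for $\cF'$ the summands of $\cK_i$ shows, by induction, that $\cK_j$ is a direct sum of $2^j$ non-zero $X$-bundles. As $\cK_j$ is a subsheaf of $\cO_X\otimes W_j$, the first inequality in \eqref{eq.bounds} follows.

For the second, fix $j$. Use Theorem~\ref{thm.cover} to choose a bifree module $M=B\otimes W$ mapping onto $\Gamma_*(\cG_j)$. Let $\pi_i:M\to\Gamma_*(\cG_i)$, $0\le i\le j$, be the resulting surjections. By Corollary~\ref{cor.modules}, $W$ is an $\aut(B)$-module. We claim that, for $w\in W$ and $i<j$,
\begin{equation}\label{eq.claim}
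\pi_i(Ew)=0\quad\Longrightarrow\quad\pi_{i+1}(w)=0.
\end{equation}
The element $h=\pi_{i+1}(w)$ is a map $\cA_Y\to\cF_i$. It is determined by the $R$-linear map $C\to B\otimes W_i$ that it induces, and
\[
h(c)\;=\;f_i(c\cdot h)\;=\;f_i\pi_{i+1}(c\cdot w).
\]
The map $f_i\pi_{i+1}:B\otimes W\to B\otimes W_i$ is $B$-linear, so it equals $1\otimes\pi_i$. If $\deg c\le m_0$, then $c\cdot w\in B\otimes Ew$ by \eqref{eq.action}, whence $h(c)=0$. These elements generate $C$ over $R$, so $h=0$. This proves \eqref{eq.claim}.

By induction, $\pi_0(E^jw)=0$ implies $\pi_j(w)=0$. Thus the kernel of the surjection $W\to W_j$ contains the kernel of a linear map $W\to\Hom(E^j,W_0)$. This gives the second inequality.
\end{proof}

A finitely generated algebra that satisfies a polynomial identity has polynomial growth \cite{Ber82}. Part (2) of Theorem~\ref{thm.main} follows.

\subsection{The comodules $B_m$ are simple}

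\begin{theorem}\label{thm.simple}
For all $m\ge0$, $B_m$ is a simple $\aut(B)$-comodule.
\end{theorem}

\begin{proof}
We may assume $m\ge1$. Let $T\subseteq B_m$ be a subcomodule and $t$ a non-zero element of $T$.

Fix $\varphi$ and $\psi$, let $\cG=\cHom(\cA_Y,\cA_X)$, and choose a bifree module $B\otimes W$ mapping onto $\Gamma_*(\cG)$. Since $T$ is a subcomodule, \eqref{eq.action} shows that the action of $t\in C$ sends $W$ into $T\otimes W$. Passing to $\Gamma_*(\cG)$, we see that for every $h\in\Hom(\cA_Y,\cA_X)$ there are $t_k\in T$ and $h_k\in\Hom(\cA_Y,\cA_X)$ with
\[
h(t\,\cdot\,-)\;=\;\sum_k t_k\,h_k(-).
\]
Each $h_k(1)$ is a constant, so $h(t)\in T$. Take for $h$ the trace $\operatorname{tr}_\psi:\cA_Y\to\cO$ followed by the inclusion $\cO\to\cA_X$. We conclude that
\begin{equation}\label{eq.trace}
\varphi^*(\operatorname{tr}_\psi t)\;\in\;T\qquad\text{for all $\varphi$ and $\psi$.}
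\end{equation}

Next we find $\psi$ with $\operatorname{tr}_\psi t\ne0$. Choose $s_1,\ldots,s_g\in B_1$ whose common zero scheme consists of reduced points $x_1,\ldots,x_N$ at which $t$ does not vanish. Any $s_0\in B_1$ that vanishes at none of them gives a morphism $\psi=(s_0,\ldots,s_g)$. The value of the form $\operatorname{tr}_\psi t$ at $(1,0,\ldots,0)$ is $\sum_i(t/s_0^m)(x_i)$. Because $\cL$ is very ample, the hyperplanes $\{s_0\mid s_0(x_i)=0\}$ in $B_1$ are distinct. As a function of $s_0$ the sum has a pole along each of them, so it is not identically zero.

Fix such a $\psi$ and let $p=\operatorname{tr}_\psi t$, a non-zero form of degree $m$ in $g+1$ variables. By \eqref{eq.trace}, $p(y_0,\ldots,y_g)\in T$ for all $(y_0,\ldots,y_g)$ in a dense open subset of $B_1^{\oplus(g+1)}$, and hence for all $(y_0,\ldots,y_g)$. In $\Sym^m B_1$ these elements span a non-zero $\operatorname{GL}(B_1)$-stable subspace, which must be everything. Since $\Sym^mB_1\to B_m$ is surjective, $T=B_m$.
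\end{proof}

\section{The quantum-symmetric equivalence class of $B$}\label{sec.class}

\subsection{Galois objects}

We use the following facts. A \textsf{fibre functor} is an exact faithful $\CC$-linear monoidal functor to vector spaces, and $\cotens$ denotes the cotensor product. Galois objects are non-zero algebras by definition.
\begin{enumerate}
\item[(G1)] If $Z$ is a left Galois object for a Hopf algebra $H$, then $U\mapsto U\cotens Z$ is a fibre functor on $H$-comodules, with monoidal structure induced by the multiplication in $Z$. The multiplication map $(U\cotens Z)\otimes Z\to U\otimes Z$ is bijective for every comodule $U$ \cite[\S1.4]{Bic14}.
\item[(G2)] Every fibre functor on the finite-dimensional $H$-comodules is isomorphic to one of this form \cite{Ulb89}.
\item[(G3)] Let $\mathsf H$ be a cogroupoid with two objects $B$ and $C$, all four of whose algebras are non-zero. Then $Z=\mathsf H(B,C)$ is a bi-Galois object, and $-\cotens Z$ is a monoidal equivalence from the $\mathsf H(B,B)$-comodules to the $\mathsf H(C,C)$-comodules \cite[Prop.~2.8, Thm.~2.12]{Bic14}.
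\end{enumerate}

\subsection{Abelian varieties of the same dimension are equivalent}

\begin{theorem}\label{thm.equiv}
Let $X$ and $Y$ be abelian varieties of the same dimension. If $B$ and $C$ are Koszul, they are quantum-symmetrically equivalent.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor.nonzero}, $Z:=\aut(B,C)$ and $\aut(C,B)$ are non-zero. By Lemma~\ref{lem.cogroupoid} and (G3), $-\cotens Z$ is a monoidal equivalence from the $\aut(B)$-comodules to the $\aut(C)$-comodules. The formula for $\Delta$ shows that $\rho:C\to B\otimes Z$ takes values in $B\cotens Z$ and is a homomorphism of graded $\aut(C)$-comodule algebras. The composite
\[
C_m\otimes Z\;\xrightarrow{\ \rho\otimes1\ }\;(B_m\cotens Z)\otimes Z\;\longrightarrow\;B_m\otimes Z
\]
is $u_m$, which is bijective. The second map is bijective by (G1). Since $Z\ne0$, the map $\rho:C\to B\cotens Z$ is an isomorphism.
\end{proof}

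\subsection{No other variety is equivalent to them}

\begin{theorem}\label{thm.converse}
Let $X$ be an abelian variety of dimension $g$ and assume $B$ is Koszul. If the section ring $C$ of a polarized variety $(Y,\cN)$ is quantum-symmetrically equivalent to $B$, then $C$ is Koszul and $Y$ is isomorphic to an abelian variety of dimension $g$.
\end{theorem}

\begin{proof}
The equivalence gives a fibre functor $F$ on the $\aut(B)$-comodules with $F(B)\cong C$ as graded algebras. By (G2), we may identify $C$ with the subalgebra $B\cotens Z$ of $B\otimes Z$ for some Galois object $Z$. Let $B$ and $C$ act on $M:=B\otimes Z$ by left multiplication. These actions commute because $B$ is central in $B\otimes Z$. By (G1), $M$ is bifree, and $W:=M_0=Z$ is non-zero.

Computing $\Tor^{B\otimes C}(\CC,M)$ first over $B$, and then first over $C$, gives isomorphisms of graded vector spaces
\[
\Tor_i^C(\CC,\CC)\otimes W\;\cong\;\Tor_i^B(\CC,\CC)\otimes W.
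\]
Hence $C$ is Koszul. By Lemma~\ref{lem.derived}, $H^i(Y,\cN^m)$ vanishes exactly when $H^i(X,\cL^m)$ does. Thus $\dim Y=g$, and $H^i(Y,\cN^m)=0$ for $i,m\ge1$.

We show next that $\dim H^g(Y,\cO_Y)=1$. Let $V=B_1$, and let $K_i\subseteq V^{\otimes i}$ be the intersection of the subspaces $V^{\otimes a}\otimes R_B\otimes V^{\otimes b}$ with $a+b+2=i$. Sheafifying and dualizing the Koszul complex of $B$ gives an acyclic resolution
\[
0\to\cO_X\to\cL\otimes K_1^*\to\cL^2\otimes K_2^*\to\cdots.
\]
So $H^g(X,\cO_X)$ is the cohomology at $i=g+1$ of the complex with terms $B_i\otimes K_i^*$. Its differential is the composite
\[
B_i\otimes K_i^*\longrightarrow B_i\otimes V\otimes V^*\otimes K_i^*\longrightarrow B_{i+1}\otimes K_{i+1}^*,
\]
which is built from the coevaluation, the multiplication in $B$, and the dual of the inclusion $K_{i+1}\subseteq K_i\otimes V$. It is therefore a complex of comodules. Since $F$ is exact and monoidal, it carries this complex to the corresponding one for $C$, which computes $H^g(Y,\cO_Y)$ by the previous paragraph. A monoidal functor preserves invertible objects, so $\dim H^g(Y,\cO_Y)=1$.

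Now let $\mathbf M$ be as in Lemma~\ref{lem.derived}. Suppose $\xi\in H^g(Y,\cN^{-m})$ satisfies $C_m\xi=0$, where $m\ge0$. Then
\[
B_m\,\xi W\;=\;\xi\,B_mW\;=\;\xi\,C_mW\;=\;0.
\]
But $\xi W$ lies in $H^g(X,\cL^{-m})\otimes W$, and by Serre duality on $X$ no non-zero element of that space is killed by $B_m$. Hence $\xi=0$. By Serre duality on $Y$, the map $C_m\otimes H^0(\omega_Y)\to H^0(\omega_Y\otimes\cN^m)$ is surjective for all $m\ge0$. Thus $\omega_Y$ is generated by its one-dimensional space of sections, and so is trivial.

Finally, $\Lambda_X^1W=\Lambda_Y^1W$, and the two actions commute up to sign. Therefore
\[
\Lambda_Y^gW\;=\;\Lambda_X^gW\;=\;(\Lambda_X^1)^gW\;=\;(\Lambda_Y^1)^gW,
\]
so $H^g(Y,\cO_Y)$ is spanned by products of classes in $H^1(Y,\cO_Y)$. By Hodge symmetry there are $g$ holomorphic $1$-forms on $Y$ whose product is a non-zero section of $\omega_Y$. That section vanishes nowhere, so $\Omega^1_Y$ is trivial. The Albanese variety of $Y$ then has dimension $g$, and the Albanese map is \'etale. A connected finite \'etale cover of an abelian variety is isomorphic to an abelian variety \cite[\S18]{Mum70}.
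\end{proof}

Theorems~\ref{thm.equiv} and~\ref{thm.converse} together are part (4) of Theorem~\ref{thm.main}.

\appendix

\section{Regularity over a Koszul algebra}\label{sec.appx}

Let $A$ be a noetherian Koszul algebra and $T$ a bounded complex of graded $A$-modules with finitely generated cohomology. Following Avramov and Eisenbud \cite{AE92}, its \textsf{regularity} is
\[
\reg_AT\;:=\;\sup\big\{\,j-i\;\big|\;\Tor^A_i(\CC,T)_j\ne0\,\big\},
\]
where $\Tor_i^A(\CC,T)=H^{-i}(\CC\otimes^{\mathrm L}_AT)$. The regularity of $0$ is $-\infty$. The facts below are well known.

\begin{lemma}\label{lem.reg}\leavevmode
\begin{enumerate}
\item If $T'\to T\to T''$ is a triangle, then $\reg T\le\max\{\reg T',\reg T''\}$. Moreover, $\reg T[1]=\reg T(1)=\reg T-1$, and a module concentrated in degree zero has regularity at most $0$.
\item If $T$ is a module and $s\ge\reg T$, then $\reg T_{\ge s}(s)\le0$.
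\item If $T$ is a module concentrated in non-negative degrees and $\reg T\le0$, then $A\otimes T_0\to T$ is surjective and its kernel has regularity at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from the long exact sequence for $\Tor$ and the definition of a Koszul algebra.

(2) The module $T/T_{\ge s}$ has a finite filtration by trivial modules in degrees less than $s$, so its regularity is at most $s-1$. Apply (1) to the triangle $(T/T_{\ge s})[-1]\to T_{\ge s}\to T$.

(3) The map is surjective because $\Tor_0^A(\CC,T)$ is concentrated in degree zero. If $K$ is its kernel, apply (1) to the triangle $T[-1]\to K\to A\otimes T_0$.
\end{proof}

\end{document}
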